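\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

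\title[Kernel EDMD for non-invertible dynamics]{Sharp $L^\infty$-error bounds for kernel extended dynamic mode decomposition of non-invertible dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kernel extended dynamic mode decomposition (kEDMD) with the Wendland kernel of smoothness $k$ is known to approximate the Koopman operator of a diffeomorphism in $\R^d$ with uniform error $O(h^{k+1/2})$, where $h$ is the fill distance. We remove the invertibility assumption, although the native space is then in general no longer Koopman invariant. For quasi-uniform nodes in a Lipschitz domain, the full rate persists for every smooth map if $d\le2$, and for every map whose Jacobian has corank at most one if $d$ is even. For corank $c\ge1$, the error is $O(h^{k+1/2-c/2})$ in odd and $O(h^{k+1-c/2})$ in even dimensions. Both exponents are optimal on every domain of diameter greater than one, for every quasi-uniform choice of nodes. In particular, kEDMD converges for all smooth maps precisely when $k\ge\lfloor(d-1)/2\rfloor$. Finally, if $d\ge2$ and the derivative of the map stays away from zero, the full rate holds for arbitrary nodes if and only if the Jacobian determinant stays away from zero.
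\end{abstract}

\maketitle

\noindent\textbf{Mathematics subject classifications (2020).} 37M99, 41A05, 41A25, 47B33, 65D12

\section{Introduction}

The Koopman operator $\calK_Af=f\circ A$ of a map $A:\Omega_X\to\Omega_Y$ describes nonlinear dynamics by a linear action on observables \cite{Koop31}. Kernel extended dynamic mode decomposition (kEDMD; \cite{WRK15}) learns this operator from snapshot pairs $(x_i,A(x_i))$, with translates of a kernel as dictionary. We refer to \cite{MCWLL26} for a recent account of the method and its use in prediction and control.

K\"ohne, Philipp, Schaller, Schiela and Worthmann \cite{KPSSW} identified the kEDMD approximant $\wh\calK_Af$ with the kernel interpolant of $f\circ A$. Their main result \cite[Theorem 5.2]{KPSSW} concerns the Wendland kernel of smoothness $k$ on bounded Lipschitz domains in $\R^d$, whose native space $\calN$ is the Sobolev space of order $\sigma=(d+1)/2+k$. If $A\in C_b^{\lceil\sigma\rceil}$ is a diffeomorphism with $\inf|\det DA|>0$, then
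\begin{equation}\label{e:old}
\|\calK_A-\wh\calK_A\|_{\calN(\Omega_Y)\to C_b(\Omega_X)}\le Ch^{k+1/2}
\end{equation}
for every set of nodes with fill distance $h$. The proof rests on the inclusion $\calK_A\calN(\Omega_Y)\subset\calN(\Omega_X)$. Later uniform bounds, for control systems \cite{BPSW25} or in spaces adapted to an equilibrium \cite{Tang26}, also require the propagated observable to lie in the space used for regression. Criteria for such invariance are developed in \cite{CMPSW26}. Many discrete-time models, however, fold or collapse the state space, and for them the inclusion may fail.

Interpolation of functions outside the native space has a theory of its own. By Narcowich, Ward and Wendland \cite{NWW06}, a function in $H^\beta$, $d/2<\beta<\sigma$, is recovered from quasi-uniform nodes with uniform error $O(h^{\beta-d/2})$, so that a loss of Sobolev regularity is passed on to the rate. Bounded Lebesgue constants would avoid this loss. They were established for certain kernels of integer order on closed manifolds \cite{HNW10} and on intervals \cite{EVH25}, whereas the general bound for $N$ nodes in a domain is $O(\sqrt N)$ \cite{DS10}.

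In this paper, we determine what becomes of \eqref{e:old} without invertibility. Suppose that $DA$ has rank at least $d-c$, uniformly on $\Omega_X$. For $c=d-1$ we impose no rank condition at all. With $q$ the separation distance of the nodes, we prove in Theorem \ref{t:main} that
\begin{equation}\label{e:new}
\|\calK_A-\wh\calK_A\|_{\calN(\Omega_Y)\to C_b(\Omega_X)}\le Ch^{k+1/2}\cdot
\begin{cases}
1,&c=0,\\
q^{-c/2},&c\ge1,\ d\text{ odd},\\
h^{1/2}q^{-c/2},&c\ge1,\ d\text{ even}.
\end{cases}
\end{equation}
The first line contains \eqref{e:old}. For quasi-uniform nodes, the third line gives the full rate for corank one in every even dimension, and for \emph{every} $C_b^{k+2}$-map of a planar domain. Theorem \ref{t:lower} shows that the exponents in \eqref{e:new} are attained on every quasi-uniform set of nodes, for all $d$, $k$ and $c\ge1$, as soon as $\diam\Omega_X$ exceeds the support radius of the kernel. Hence the exact worst-case order over all smooth maps is
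\[
h^{\,k+1/2-\lfloor(d-1)/2\rfloor}.
\]
Theorem \ref{t:converse} shows that some dependence on $q$ is unavoidable. There are three ingredients.
\begin{enumerate}[(i)]
\item Near a given point, $f\circ A$ loses at most $c/2$ derivatives, and the loss on a ball of radius $R$ carries a factor $R^{c/2}$. The global version of this estimate, used in the manner of \cite{NWW06}, gives the second line of \eqref{e:new}.
\item In even dimensions, the interpolation error at a point depends only weakly on distant data. We derive this from a commutator identity and from a regularity estimate obtained by Savar\'e's method of localized translations \cite{Sav98}. It accounts for the factor $h^{1/2}$.
\item The Wendland kernel is singular on the unit sphere. This singularity focuses data carried by a sphere onto its center, and a degenerate map can produce such data from an observable of small norm. This yields the lower bounds.
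\end{enumerate}

Section \ref{s:native} fixes the setting. Ingredients (i) and (ii) are the subject of Sections \ref{s:koopman} and \ref{s:local}, and they are combined in Section \ref{s:main}. Section \ref{s:sharp} is devoted to lower bounds, and Section \ref{s:concl} concludes. The regularity estimate is proved in Appendix \ref{s:app}.

\subsection*{Notation}
We write $B(x,r)$ for open balls, $|U|$ for Lebesgue measure, and $\jb\xi=(1+|\xi|^2)^{1/2}$. The singular values of a matrix are $|M|=\lambda_1(M)\ge\dots\ge\lambda_d(M)$. We use $\wh u(\xi)=\int u(y)e^{-iy\cdot\xi}dy$, and $|D|^t$ is the Fourier multiplier $|\xi|^t$. The norm of $H^t=H^t(\R^d)$ is $\|\cdot\|_t$, and $|u|_t=\||D|^tu\|_0$. The space $C_b^m$ consists of the $C^m$-maps with bounded derivatives up to order $m$. Dyadic numbers are those of the form $2^{-j}$, $j\in\N_0$. Constants hidden in $\ls$ and $\asymp$ may depend on $d$, $k$, the domains, $A$, fixed cutoff functions and orders of derivatives, but not on the nodes, the observable or the point of evaluation.

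\section{Native spaces of Wendland functions and kernel EDMD}\label{s:native}

Let $d\in\N$ and $k\in\N_0$, with $d\ge3$ if $k=0$, and put
\[
\nu=k+\tfrac12,\qquad\sigma=\nu+\tfrac d2\ge2,\qquad\theta=\begin{cases}0,&d\text{ odd},\\ \frac12,&d\text{ even}.\end{cases}
\]
Throughout, $\Omega=\Omega_X$ and $\Omega_Y$ are bounded Lipschitz domains in $\R^d$.

\subsection{Interpolation and the error functional}
Let $\mathcal I\phi(r)=\int_r^\infty t\phi(t)\,dt$ and $\phi_{d,k}=\mathcal I^k(1-r)_+^{\lfloor d/2\rfloor+k+1}$. The kernel $\Phi$ is a positive multiple of $\phi_{d,k}(|\cdot|)$; the choice of the multiple does not affect interpolation. By \cite[Theorem 10.35]{Wend04},
\begin{equation}\label{e:symbol}
\wh\Phi(\xi)\asymp\jb\xi^{-2\sigma}.
\end{equation}
So the native space on $\R^d$ is $H^\sigma$, with the inner product $a(u,v)=(2\pi)^{-d}\int\wh u\,\overline{\wh v}/\wh\Phi\,d\xi$. The native space $\calN(\Omega)$ consists of the restrictions to $\Omega$, with the quotient norm.

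For a finite set $\calX=\{x_i\}\subset\Omega$ of nodes, let
\[
h=h_\calX=\sup_{x\in\Omega}\min_i|x-x_i|,\qquad q=q_\calX=\tfrac12\min_{i\ne j}|x_i-x_j|,
\]
with $q=h$ if there is only one node. Since $\Omega$ is connected, $q\le h\le\diam\Omega$. Node sets with $h\le\rho q$ for a fixed $\rho$ are called \emph{quasi-uniform}. For any function $g$ defined on $\calX$, let $S_\calX g$ be its interpolant from $V_\calX=\operatorname{span}\{\Phi(\cdot-x_i)\}\subset H^\sigma$. On $H^\sigma$, the operator $S_\calX$ is the $a$-orthogonal projection onto $V_\calX$, and its kernel consists of the functions vanishing on $\calX$.

As in \cite[Section 3.2]{KPSSW}, the kEDMD approximants are $\wh\calK_A=S_\calX\calK_A$ and, given a second set of nodes $\calY\subset\Omega_Y$, $\wh\calK_A^\calY=S_\calX\calK_AS_\calY$. They are defined for every continuous $A:\Omega\to\Omega_Y$. We abbreviate
\[
\err(A,\calX):=\|\calK_A-\wh\calK_A\|_{\calN(\Omega_Y)\to C_b(\Omega)}=\sup_{a(f,f)\le1}\|f\circ A-S_\calX(f\circ A)\|_{L^\infty(\Omega)}.
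\]
We shall use the following standard facts.
\begin{enumerate}[(S1)]
\item There is an extension operator $E$ that is bounded from $H^t(\Omega)$ to $H^t$ for all $t\ge0$ and from $W^{m,\infty}(\Omega)$ to $W^{m,\infty}(\R^d)$ for all $m$ \cite[Chapter VI]{Stein70}.
\item If $v\in H^\sigma$ vanishes on $\calX$, then $\|v\|_{L^\infty(\Omega)}\ls h^\nu\|v\|_\sigma$ and $\|v\|_{H^t(\Omega)}\ls h^{\sigma-t}\|v\|_\sigma$ for $0\le t\le\sigma$. See \cite[Theorem 4.1]{ALT07} for $L^\infty$ and $t=0$; the other $t$ follow by interpolation. For $h$ bounded below, the estimates are trivial.
\item If $k<t-d/2<k+1$, then $H^t$ embeds into the H\"older space of order $t-d/2$. If $B$ is a ball, $\chi\in C_c^\infty(B)$ and $t>0$, then $\|\chi v\|_t\ls|v|_t+\|v\|_{L^2(B)}$ for $v\in H^t$.
\item Away from the origin, the convolution kernel of $|D|^{2\sigma}$ is a (possibly vanishing) multiple of $|y|^{-d-2\sigma}$. For $\varphi\in C_c^\infty$, the function $|D|^{2\sigma}\varphi$ is $O(\jb y^{-d-2\sigma})$, and its moments of order less than $2\sigma$ vanish.
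\end{enumerate}

For $x\in\Omega$, the \emph{error functional} $\mu_x(g)=g(x)-S_\calX g(x)$ depends only on the values of $g$ on $\calX\cup\{x\}$. On $H^\sigma$ it is represented by $G_x=(I-S_\calX)\Phi(\cdot-x)$, which vanishes on $\calX$. By (S2),
\begin{equation}\label{e:G}
\mu_x(u)=a(G_x,u),\qquad\|G_x\|_\sigma\ls h^\nu.
\end{equation}

\subsection{The two singularities of the kernel}
The next lemma is the origin of the difference between odd and even dimensions. Expansions of this kind are known, see \cite{Zas06} and the closed formulas in \cite{CH14}. We need the contributions of the two singularities separately.

\begin{lemma}\label{l:fourier}
Let $d\ge2$ and $n=2\nu+\frac{d-1}2+\theta$. Let $\zeta_1\in C_c^\infty(\R^d\setminus\{0\})$ be radial and equal to one near the unit sphere, and put $\Phi_1=\zeta_1\Phi$, $\Phi_0=\Phi-\Phi_1$. Then $\Phi_1\in W^{n,\infty}(\R^d)$, and its derivatives of order $n+1$ are bounded off the unit sphere. For a suitable normalization of $\Phi$, there are $b\ne0$ and $\gamma_0\in\R$ such that, as $|\xi|\to\infty$,
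\[
\wh\Phi_0(\xi)=|\xi|^{-2\sigma}\big(1+O(|\xi|^{-2})\big),\qquad
\wh\Phi_1(\xi)=|\xi|^{-2\sigma-\theta}\big(b\cos(|\xi|-\gamma_0)+O(|\xi|^{-1})\big).
\]
\end{lemma}
\begin{proof}
On polynomials on $[0,1]$, the operator $\mathcal I$ raises the order of the zero at $r=1$ by one and maps $r^j$ to $(1-r^{j+2})/(j+2)$. Hence, on $[0,1]$, $\phi_{d,k}$ is a polynomial without odd powers below $r^{2k+1}$, whose zero at $1$ has exact order $\lfloor d/2\rfloor+2k+1=n$. This gives the regularity of $\Phi_1$.

Let $\chi\in C_c^\infty$ equal one near $0$. Up to a rapidly decreasing term, the Fourier transform of $\chi(y)|y|^j$ is zero for even $j$ and a multiple of $|\xi|^{-d-j}$ for odd $j$. Thus $\wh\Phi_0=b_0|\xi|^{-2\sigma}+O(|\xi|^{-2\sigma-2})$. Next, by Taylor expansion in the variable $1-|y|^2$, for every $J\ge n$ the function $\Phi_1$ differs from some sum $\sum_{j=n}^Jb_j(1-|y|^2)_+^j$, $b_n\ne0$, by a compactly supported $C^J$-function. The transform of $(1-|y|^2)_+^j$ is a positive multiple of $|\xi|^{-d/2-j}J_{d/2+j}(|\xi|)$. Since $(d+1)/2+n=2\sigma+\theta$, the asymptotics of the Bessel functions give the formula for $\wh\Phi_1$. Evaluating \eqref{e:symbol} at the zeros of the cosine shows $b_0>0$, and we normalize $\Phi$ so that $b_0=1$.
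\end{proof}

We keep this normalization. For even $d$, the lemma and \eqref{e:symbol} give
\begin{equation}\label{e:even}
\big|1/\wh\Phi(\xi)-|\xi|^{2\sigma}\big|\ls\jb\xi^{2\sigma-1/2}.
\end{equation}

\section{Koopman operators of maps with degenerate Jacobian}\label{s:koopman}

In this section, we quantify by how much $f\circ A$ can fail to lie in the native space.

\begin{defi}
Let $c\in\{0,\dots,d-1\}$. Put $m_0=\lceil\sigma\rceil$, and $m_c=\lfloor\sigma-c/2\rfloor+1$ if $c\ge1$. A map $A:\Omega\to\Omega_Y$ is \emph{of type $c$} if $A\in C_b^{m_c}(\Omega,\R^d)$ and
\[
c=d-1\qquad\text{or}\qquad\inf_{y\in\Omega}\lambda_{d-c}(DA(y))>0.
\]
\end{defi}

No injectivity is required, and $2\le m_c\le\lceil\sigma\rceil$. The maps treated in \cite{KPSSW} are of type $0$. For $d=1$, every $C_b^{k+1}$-map is of type $0$. For $d\ge2$, every $C_b^{k+2}$-map is of type $d-1$.

Fix a map of type $c$, write $m=m_c$, and extend $A$ to an element of $W^{m,\infty}(\R^d,\R^d)$ by (S1). Let $L>0$ bound both $|DA|$ and the Lipschitz constant of $DA$. Fix a bounded open set $\Omega'\supset\overline\Omega$ such that $\inf_{\Omega'}\lambda_{d-c}(DA)>0$ in case $c<d-1$.

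\begin{lemma}\label{l:volume}
If $\lambda_{d-c}(DA(y_0))\ge\lambda>0$ and $\varrho\le\lambda/(2L)$, then for all $z\in\R^d$ and $t>0$,
\[
\big|B(y_0,\varrho)\cap A^{-1}(B(z,t))\big|\ls\varrho^c(t/\lambda)^{d-c}.
\]
In particular, if $c<d-1$, then $|\Omega'\cap B(x,R)\cap A^{-1}(B(z,t))|\ls R^ct^{d-c}$ for all $x$ and $R>0$.
\end{lemma}
\begin{proof}
Let $T$ be spanned by the first $d-c$ right singular vectors of $DA(y_0)$. For $y,y'\in B(y_0,\varrho)$ with $y-y'\in T$ we have $|A(y)-A(y')|\ge\lambda|y-y'|/2$. So each slice of the set parallel to $T$ has diameter at most $4t/\lambda$, and Fubini's theorem applies. For the second claim, cover $\Omega'\cap B(x,R)$ by a bounded number of admissible balls of radius at most $R$.
\end{proof}

\subsection{Maps of type zero}
Here the inclusion property still holds. For $d\ge2$ the proof is that of \cite[Theorem 4.2]{KPSSW}, with Lemma \ref{l:volume} replacing the change of variables. For a systematic study of the one-dimensional case, see \cite{IIT24}.

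\begin{proposition}\label{p:zero}
If $c=0$, then $\|f\circ A\|_{H^\sigma(\Omega)}\ls\|f\|_\sigma$.
\end{proposition}
\begin{proof}
Let $d\ge2$. By Lemma \ref{l:volume}, the image under $A$ of Lebesgue measure on $\Omega$ has a bounded density. So $\calK_A:L^2\to L^2(\Omega)$ is bounded. By the chain rule, so is $\calK_A:H^m\to H^m(\Omega)$, and interpolation gives the claim.

Let $d=1$, so that $\sigma=k+1\ge2$, and let $f\in C_c^\infty$ with $\|f\|_\sigma\le1$. As $f,\dots,f^{(k)}$ are bounded, only the term $(f^{(k+1)}\circ A)(A')^{k+1}$ in the chain rule needs attention. With the bounded function $F(z)=\int_{-\infty}^z|f^{(k+1)}|^2$,
\[
\int_\Omega|f^{(k+1)}\circ A|^2(A')^2=\int_\Omega(F\circ A)'A'=\big[(F\circ A)A'\big]_{\partial\Omega}-\int_\Omega(F\circ A)A''\ls1.
\]
The claim follows by density.
\end{proof}

\subsection{Local loss of regularity}\label{ss:loss}
For the rest of this section, let $c\ge1$, $\|f\|_\sigma\le1$ and $g=f\circ A$. Then $m\ge k+2$. By (S3), $g$ is bounded in the H\"older space of order $\nu$ on $\R^d$. We measure its smoothness by
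\[
\omega_\eps g(y)=\inf\big\{\|g-p\|_{L^\infty(B(y,\eps))}:p\text{ a polynomial of degree}<m\big\}.
\]
This quantity is subadditive in $g$, and $\omega_\eps g\ls\eps^\nu$.

\begin{proposition}\label{p:loss}
For all $x\in\Omega$, $R>0$ and dyadic $\eps$,
\[
\|\omega_\eps g\|_{L^2(\Omega'\cap B(x,R))}\ls R^{c/2}\eps^{\sigma-c/2}.
\]
\end{proposition}
\begin{proof}
As $\Omega'$ is bounded, a covering argument reduces the claim to $R\le1$ and arbitrary $x\in\R^d$.

\step{Step 1.} Frequency decomposition. Write $f=\sum_{j\ge0}f_j$, where $\wh f_j$ is supported in $\{|\xi|\le2^{j+1}\}$ and $\|f_j\|_0\ls2^{-j\sigma}$. For $t\ge2^{-j}$ define the following variant of Peetre's maximal function:
\[
F_{j,t}(z)^2=2^{jd}\int|f_j(v)|^2(1+|v-z|/t)^{-d-1}\,dv\ls2^{-2j\nu}.
\]
We have $f_j=f_j*2^{jd}\psi(2^j\cdot)$ for a fixed Schwartz function $\psi$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:peetre}
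|\partial^\gamma f_j(z')|\ls2^{j|\gamma|}F_{j,t}(z)\qquad\text{whenever }|z'-z|\le2Lt.
\end{equation}
Suppose that a measurable set $U$ satisfies
\begin{equation}\label{e:M}
|U\cap A^{-1}(B(z,t))|\le Mt^{d-c}\qquad\text{for all }z\in\R^d,\ t>0.
\end{equation}
Summing over annuli gives $\int_U(1+|v-A(y)|/t)^{-d-1}dy\ls Mt^{d-c}$, and hence
\begin{equation}\label{e:FL2}
\|F_{j,t}\circ A\|_{L^2(U)}\ls M^{1/2}2^{-j\nu}t^{(d-c)/2}.
\end{equation}

\step{Step 2.} Sets on which $|DA|\le L\delta$. Let $\eps\le\delta\le1$ and $g^\delta=\sum_{2^j<\delta^{-2}}f_j\circ A$. We claim that if $|DA|\le L\delta$ on $U$, then
\begin{equation}\label{e:low}
\omega_\eps g^\delta\ls\eps^{k+1}\quad\text{on }U,
\end{equation}
and that, if \eqref{e:M} holds as well,
\begin{equation}\label{e:high}
\|\omega_\eps(g-g^\delta)\|_{L^2(U)}\ls M^{1/2}(\eps\delta)^{\sigma-c/2}.
\end{equation}
Let $y\in U$. On $B(y,\eps)$ we have $|DA|\le2L\delta$, so $A$ maps this ball into $B(A(y),2L\eps\delta)$. With $\Lambda_j=\max\{2^j\delta,2^{j/2}\}$ we have $2^j|D^iA|\ls\Lambda_j^i$ on the ball for $1\le i\le m$. If $2^j\le1/(\eps\delta)$, then Taylor's theorem, the formula of Fa\`a di Bruno and \eqref{e:peetre} yield
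\[
\omega_\eps(f_j\circ A)(y)\ls(\eps\Lambda_j)^mF_{j,2^{-j}}(A(y)).
\]
For $2^j<\delta^{-2}$, this is $\ls\eps^m2^{j(m/2-\nu)}\le\eps^m2^{j(m-k-1)/2}$. Since $m\ge k+2$, these terms sum to at most $C\eps^m\delta^{-(m-k-1)}\le C\eps^{k+1}$, which is \eqref{e:low}.

For $\delta^{-2}\le2^j\le1/(\eps\delta)$, by \eqref{e:FL2} the $L^2(U)$-norm is $\ls M^{1/2}(\eps\delta2^j)^m2^{-j(\sigma-c/2)}$. For $2^j>1/(\eps\delta)$, we use $\omega_\eps(f_j\circ A)\ls F_{j,\eps\delta}\circ A$, whose norm is $\ls M^{1/2}2^{-j\nu}(\eps\delta)^{(d-c)/2}$. As $m>\sigma-c/2$ and $\nu>0$, both geometric series are dominated by their value at $2^j=1/(\eps\delta)$. This proves \eqref{e:high}.

\step{Step 3.} The case $c<d-1$. Take $\delta=1$, so that $g^\delta=0$, and $U=\Omega'\cap B(x,R)$. Lemma \ref{l:volume} gives $M\ls R^c$, and \eqref{e:high} is the assertion.

\step{Step 4.} The case $c=d-1$, in which $\sigma-c/2=k+1$. Where $|DA|\le L\eps$, we take $\delta=\eps$ and use \eqref{e:low} together with $|g-g^\eps|\ls\eps^{2\nu}\le\eps^{k+1}$. This part of $B(x,R)$ contributes $\ls R^d\eps^{2k+2}$ to the squared norm. The remainder is the union, over dyadic $\delta>\eps$, of the sets
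\[
U_\delta=\{y\in B(x,R):L\delta/2<|DA(y)|\le L\delta\}.
\]
Let $\varrho=\delta R/8$, and choose a maximal $\varrho$-separated subset of $U_\delta$. The balls of radius $\varrho$ around its points cover $U_\delta$ and lie in
\[
U_\delta^*=\{y\in B(x,2R):L\delta/4\le|DA(y)|\le2L\delta\}.
\]
Hence there are $\ls|U_\delta^*|\varrho^{-d}$ of them. By Lemma \ref{l:volume} with $\lambda=L\delta/2$, the set $U_\delta$ satisfies \eqref{e:M} with $M\ls|U_\delta^*|/(R\delta^2)$. Now \eqref{e:low} and \eqref{e:high} give
\[
\|\omega_\eps g\|_{L^2(U_\delta)}^2\ls|U_\delta|\eps^{2k+2}+|U_\delta^*|R^{-1}\delta^{2k}\eps^{2k+2}\ls|U_\delta^*|R^{-1}\eps^{2k+2}.
\]
The sets $U_\delta^*$ have bounded overlap, so the sum over $\delta$ is $\ls R^{d-1}\eps^{2k+2}$.
\end{proof}

Next, we replace $g$ by a smooth function with the same values at the nodes.

\begin{lemma}\label{l:surrogate}
There is $w\in C^\infty(\R^d)$ with $w=g$ on $\calX$, $\|w-g\|_\infty\ls q^\nu$, and the following property. Let $x\in\Omega$, and let $p$ be the Taylor polynomial of $g$ at $x$ of degree $k$. Let $q\le R\ls1$, and let $\chi\in C_c^\infty(\Omega'\cap B(x,3R))$ satisfy $|\partial^\gamma\chi|\ls R^{-|\gamma|}$ for all $\gamma$. Then
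\[
\|\chi(w-p)\|_t\ls(R/q)^{c/2}q^{\sigma-t}\qquad\text{for each fixed }t>\sigma-c/2.
\]
\end{lemma}
\begin{proof}
Choose $\varphi,\psi\in C_c^\infty(B(0,\frac12))$ such that convolution with $\varphi$ reproduces polynomials of degree $<m$ and $\psi(0)=1$. Write $g_\eps=g*\eps^{-d}\varphi(\cdot/\eps)$. Let $\eps_0$ and $\eps_1$ be the largest dyadic numbers not exceeding $q$ and $R$, respectively, and put
\[
w=g_{\eps_0}+v,\qquad v=\sum_i(g-g_{\eps_0})(x_i)\,\psi\big((\cdot-x_i)/\eps_0\big).
\]
The summands have disjoint supports, and $w=g$ on $\calX$. Subtracting a polynomial from $g$ on $B(y,\eps)$ and on $B(y,\eps_0)$, respectively, we obtain the pointwise bounds
\[
|\partial^\gamma(g_{\eps/2}-g_\eps)|\ls\eps^{-|\gamma|}\omega_\eps g,\qquad|\partial^\gamma v|\ls\eps_0^{-|\gamma|}\omega_{\eps_0}g,\qquad|g-g_{\eps_0}|\ls\omega_{\eps_0}g.
\]
In particular, $|w-g|\ls q^\nu$. With a sum over dyadic $\eps$,
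\[
\chi(w-p)=\chi\,(g-p)_{\eps_1}+\sum_{\eps_0<\eps\le\eps_1}\chi\,(g_{\eps/2}-g_\eps)+\chi v.
\]
Each term belonging to a scale $\eps$ has $H^t$-norm $\ls R^{c/2}\eps^{\sigma-c/2-t}$. For the first term ($\eps=\eps_1\asymp R$), this follows from $|g-p|\ls R^\nu$ on $B(x,4R)$. For the others, it follows from Proposition \ref{p:loss}. In both cases, one argues for integers $t\ge0$ and then interpolates. For $t>\sigma-c/2$, the sum is dominated by the scale $\eps_0\asymp q$.
\end{proof}

\section{Localization of the error functional in even dimensions}\label{s:local}

In this section, we assume \eqref{e:even}. Split $a=a_0+a_1$, where $a_0(u,v)=\int|D|^\sigma u\,|D|^\sigma v$. Then
\begin{equation}\label{e:a1}
|a_1(u,v)|\ls\|u\|_t\|v\|_{2\sigma-1/2-t},\qquad\sigma-\tfrac12\le t\le\sigma.
\end{equation}
Moreover, for fixed real $\chi\in C_c^\infty$,
\begin{equation}\label{e:comm}
|a_0(\chi u,v)-a_0(u,\chi v)|\ls\|u\|_{\sigma-1/2}\|v\|_{\sigma-1/2}.
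\end{equation}
Indeed, on the Fourier side this form has the kernel $\wh\chi(\xi-\eta)(|\xi|^{2\sigma}-|\eta|^{2\sigma})$, up to a constant. Its modulus is $\ls\jb{\xi-\eta}^{-d-1}\jb\xi^{\sigma-1/2}\jb\eta^{\sigma-1/2}$, and Young's inequality applies.

Let $P$ be the $a$-orthogonal projection onto the orthogonal complement of $\{w\in H^\sigma:w|_\Omega=0\}$. Thus $Pu$ is the extension of $u|_\Omega$ of minimal native norm, and $P\Phi(\cdot-y)=\Phi(\cdot-y)$ for $y\in\Omega$. Proposition \ref{p:reg} in the appendix states that $P$ is bounded on $H^{\sigma+1/3}$. This permits a duality argument of Aubin--Nitsche type in the norm
\[
\|u\|_*=h^{-1/3}\|u\|_{\sigma-1/3}+\|u\|_\sigma.
\]

\begin{lemma}\label{l:star}
We have $\|G_x\|_*\ls h^\nu$ for $x\in\Omega$, and $\|S_\calX u\|_*\ls\|u\|_*$ for $u\in H^\sigma$.
\end{lemma}
\begin{proof}
The spaces $H^{\sigma\pm1/3}$ are dual with respect to $a$, and $P$ is symmetric. Hence $\|Pu\|_{\sigma-1/3}\ls\|u\|_{\sigma-1/3}$ for $u\in H^\sigma$. If $v=Pv$ vanishes on $\calX$, then $v=PE(v|_\Omega)$, and (S1), (S2) give
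\[
\|v\|_{\sigma-1/3}\ls\|v\|_{H^{\sigma-1/3}(\Omega)}\ls h^{1/3}\|v\|_\sigma.
\]
Apply this to $v=G_x$ and to $v=Pu-S_\calX u$.
\end{proof}

\begin{proposition}\label{p:decay}
Given $R_*>0$, there is $C_0\ge1$ with the following property. If $x\in\Omega$, $C_0h\le R\le R_*$, and $u\in H^\sigma$ is supported in $\{R/2\le|y-x|\le2R\}$, then
\[
|\mu_x(u)|\ls h^\nu\big((h/R)^{2/3}+h^{1/2}\big)\|u\|_*.
\]
\end{proposition}
\begin{proof}
Let $x=0$, $G=G_0$ and $s=S_\calX u$. Fix $\chi\in C_c^\infty(B(0,3))$ with $\chi(0)=0$ and $\chi=1$ on $\{\frac12\le|y|\le2\}$, and put $\chi_R=\chi(\cdot/R)$. The functions $u$ and $\chi_Rs$ agree on $\calX\cup\{0\}$, while $\chi_RG$ vanishes on $\calX$ and is therefore orthogonal to $s$. Hence
\begin{equation}\label{e:identity}
\mu_0(u)=a(G,\chi_Rs)-a(\chi_RG,s).
\end{equation}

\step{Step 1.} Growth of $G$ and $s$. Let $v\in\{G,s\}$ and $t\in\{\sigma-\frac13,\sigma-\frac14\}$, so that $k<t-d/2<k+1$. By (S3), the Taylor polynomial $p$ of $v$ at $0$ of degree $k$ satisfies $|v(y)-p(y)|\ls|y|^{t-d/2}\|v\|_t$. Since $v$ vanishes on $\calX\cap B(0,R/2)$, we have $|p|\ls R^{t-d/2}\|v\|_t$ on this set.

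By the cone condition, $\Omega\cap B(0,R/4)$ contains a ball of radius $\gs R$, and each of its points is within $h$ of a node. Equivalence of norms on polynomials gives
\[
\|p\|_{L^\infty(B(0,R))}\ls\max_{\calX\cap B(0,R/2)}|p|+\frac hR\,\|p\|_{L^\infty(B(0,R))}.
\]
For large $C_0$, the last term is absorbed. Therefore $\wt v=R^{d/2-t}v(R\,\cdot)$ satisfies
\begin{equation}\label{e:growth}
|\wt v|_t\le\|v\|_t,\qquad|\wt v(y)|\ls\jb y^{t-d/2}\|v\|_t.
\end{equation}
By (S3), $\|\chi'\wt v\|_t\ls\|v\|_t$ for every fixed $\chi'\in C_c^\infty$. Scaling back and using $R\le R_*$, we also get $\|\chi_Rv\|_t\ls\|v\|_t$.

\step{Step 2.} The form $a_1$. Take $t=\sigma-\frac14$. By interpolation, $\|v\|_t\le h^{1/4}\|v\|_*$. By \eqref{e:a1} and Step 1, the contribution of $a_1$ to \eqref{e:identity} is $\ls h^{1/2}\|G\|_*\|s\|_*$.

\step{Step 3.} The form $a_0$. Take $t=\sigma-\frac13$. By scaling, its contribution is $R^{-2/3}Q(\wt G,\wt s)$, where $Q(v_1,v_2)=a_0(v_1,\chi v_2)-a_0(\chi v_1,v_2)$. Fix $\chi'\in C_c^\infty$ with $\chi'=1$ on $B(0,4)$, and split $\wt v=v'+v''$ with $v'=\chi'\wt v$. Then
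\[
Q(\wt G,\wt s)=Q(G',s')+a_0(G'',\chi\wt s)-a_0(\chi G',s'').
\]
The first term is $\ls\|G\|_t\|s\|_t$ by \eqref{e:comm}. In the other two, the supports of the arguments are separated. By (S4) and \eqref{e:growth}, they are
\[
\ls\|G\|_t\|s\|_t\int_{|y|\ge4}|y|^{t-d/2}|y|^{-d-2\sigma}dy\ls\|G\|_t\|s\|_t.
\]
So $a_0$ contributes $\ls(h/R)^{2/3}\|G\|_*\|s\|_*$, and Lemma \ref{l:star} completes the proof.
\end{proof}

\section{Uniform error bounds}\label{s:main}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\Omega_X,\Omega_Y\subset\R^d$ be bounded Lipschitz domains, let $k\in\N_0$, with $d\ge3$ if $k=0$, and let $A:\Omega_X\to\Omega_Y$ be of type $c$. There is a constant $C$ such that, for every finite nonempty set $\calX\subset\Omega_X$,
\[
\|\calK_A-\wh\calK_A\|_{\calN(\Omega_Y)\to C_b(\Omega_X)}\le
\begin{cases}
Ch_\calX^{k+1/2},&c=0,\\[2pt]
Ch_\calX^{k+1/2}q_\calX^{-c/2},&c\ge1,\ d\text{ odd},\\[2pt]
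Ch_\calX^{k+1}q_\calX^{-c/2},&c\ge1,\ d\text{ even}.
\end{cases}
\]
For every finite nonempty $\calY\subset\Omega_Y$, the same bound holds for $\calK_A-\wh\calK_A^\calY$ after adding $Ch_\calY^{k+1/2}$ to the right-hand side.
\end{theorem}
\begin{proof}
Let $\|f\|_\sigma\le1$, $g=f\circ A$ and $x\in\Omega$. We have to bound $\mu_x(g)$. For $c=0$, apply \eqref{e:G} to $E(g|_\Omega)$ and use Proposition \ref{p:zero}.

Let $c\ge1$. Take $w$ and $p$ from Lemma \ref{l:surrogate}, and fix $\zeta\in C_c^\infty(\Omega')$ with $\zeta=1$ on $\Omega$. Then
\[
\mu_x(g)=(g-w)(x)+\mu_x(\zeta p)+\mu_x(\zeta(w-p)).
\]
The first two terms are $O(h^\nu)$, by Lemma \ref{l:surrogate} and \eqref{e:G}. This is admissible because $1\ls h^\theta q^{-c/2}$. Lemma \ref{l:surrogate} with $\chi=\zeta$, $R=\diam\Omega'$ and $t=\sigma$ bounds the third term by $Ch^\nu q^{-c/2}$. This settles odd $d$.

Let $d$ be even. Take $C_0$ from Proposition \ref{p:decay} with $R_*=2\diam\Omega'$, and let $R_j=2^jC_0h$. Choose a dyadic partition of unity $\chi_0,\dots,\chi_J$ on $\Omega'$ such that $\chi_0$ is supported in $B(x,2R_0)$ and, for $j\ge1$, $\chi_j$ is supported in $\{R_j/2\le|y-x|\le2R_j\}$ with $R_j\le R_*$. Put $u_j=\chi_j\zeta(w-p)$. Since $\sigma-\frac13>\sigma-\frac c2$ and $q\le h$, Lemma \ref{l:surrogate} gives
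\[
\|u_j\|_*\ls(R_j/q)^{c/2}\ls2^{jc/2}(h/q)^{c/2}.
\]
We use \eqref{e:G} for $j=0$ and Proposition \ref{p:decay} for $j\ge1$. As $2^J\ls1/h$, we have $2^{j(c-1)/2}\ls h^{-(c-1)/2}$, and therefore
\begin{align*}
|\mu_x(\zeta(w-p))|&\ls h^\nu(h/q)^{c/2}\sum_{j=0}^J\big(2^{-2j/3}+h^{1/2}\big)2^{jc/2}\\
&\ls h^\nu(h/q)^{c/2}h^{-(c-1)/2}\Big(\sum_{j=0}^J2^{-j/6}+h^{1/2}2^{J/2}\Big)\ls h^{\nu+1/2}q^{-c/2}.
\end{align*}

Finally, $\calK_A-\wh\calK_A^\calY=\calK_A(I-S_\calY)+(\calK_A-\wh\calK_A)S_\calY$. Here $S_\calY$ is a contraction on $\calN(\Omega_Y)$, and the first term has norm $O(h_\calY^\nu)$ by (S2) on $\Omega_Y$.
\end{proof}

\begin{corollary}\label{c:qu}
For quasi-uniform nodes and every $A\in C_b^{k+2}(\Omega_X,\R^d)$ with values in $\Omega_Y$,
\[
\err(A,\calX)\le Ch^{\,k+1/2-\lfloor(d-1)/2\rfloor}.
\]
In particular, \eqref{e:old} holds for all such maps if $d\le2$. For even $d$, it also holds for all maps of type $1$.
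\end{corollary}
\begin{proof}
Use $q\asymp h$ in Theorem \ref{t:main}, with $c=d-1$ and $c=1$, respectively.
\end{proof}

\begin{remark}\label{r:odd}
{\rm(a)} The parity of $d$ entered only through \eqref{e:even}. For odd $d\ge3$, one may use the kernel $\phi_{d+1,k}(|\cdot|)$ on $\R^d$ instead. Its Fourier transform arises from the one on $\R^{d+1}$ by integrating out one variable, so \eqref{e:symbol} holds with the same $\sigma$. The proof of Lemma \ref{l:fourier} applies with $\theta=1$ and yields \eqref{e:even}. With this kernel, the third bound in Theorem \ref{t:main} is thus valid in odd dimensions too, and maps of type $1$ have the full rate on quasi-uniform nodes.

{\rm(b)} Any loss in Corollary \ref{c:qu} is caused by the method and not by the data. Indeed, $f\circ A$ is H\"older continuous of order $k+1/2$, so a local polynomial reproduction \cite[Theorem 3.14]{Wend04} recovers it from the same samples with error $O(h^{k+1/2})$.
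\end{remark}

\section{Sharpness of the bounds}\label{s:sharp}

For $c=0$, the rate cannot be improved. If $A(\Omega)$ contains a ball and $\calX$ is quasi-uniform, then $A(\calX)$ has $O(h^{-d})$ points, so some point of $A(\Omega)$ is at distance $\gs h$ from $A(\calX)$. A bump function of width comparable to $h$ at this point gives $\err(A,\calX)\gs h^\nu$. We turn to $c\ge1$.

\subsection{Quasi-uniform nodes}

\begin{theorem}\label{t:lower}
Let $1\le c\le d-1$ and $\diam\Omega_X>1$. There is a map $A:\Omega_X\to\Omega_Y$, smooth on $\R^d$ and of constant rank $d-c$, with the following property. For every $\rho\ge1$ there are $C,h_0>0$ such that
\[
\err(A,\calX)\ge C^{-1}h^{\,k+1/2+\theta-c/2}\qquad\text{for all }\calX\subset\Omega_X\text{ with }h\le\min\{h_0,\rho q\}.
\]
\end{theorem}
\begin{proof}
Constants may depend on $\rho$, and $h$ is assumed to be small. A similarity of the target changes $\err$ at most by a constant factor, so we may disregard the condition $A(\Omega)\subset\Omega_Y$.

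\step{Step 1.} The map. Let $\Delta=\diam\Omega$, and choose $y^0,y^1\in\overline\Omega$ and coordinate axes with $y^1-y^0=\Delta e_1$. For $y\in\Omega$, the inequality $|y-y^1|\le\Delta$ means $|y-y^0|^2\le2\Delta(y-y^0)_1$. Fix a small $\eta\in(0,\frac14)$, and put the origin at a point of $\Omega$ within $\eta$ of $y^0$. Then every $y\in\Omega$ with $y_1<\eta$ satisfies $|y|\le\frac12$. Also $|y^1|>1$, so the connected set $\Omega$ meets the unit sphere.

Choose a smooth $\vartheta:\R\to\R$ with $\vartheta'>0$ and $\vartheta(t)=t^2$ for $t\ge\eta$. With $r=d-c$, define
\[
A(y)=\big(\vartheta(y_1)+y_2^2+\dots+y_d^2,\ y_2,\dots,y_r,\ 0,\dots,0\big).
\]
This map has constant rank $r$. At each $y\in\Omega$, either $A_1(y)=|y|^2$, or both numbers are at most $\frac12$.

Fix $\eta_1\in(0,\frac14)$ such that $\Omega$ contains $B(0,\eta_1)$ as well as the intersection of the shell $\mathcal S=\{||y|-1|<\eta_1\}$ with some open cone with vertex $0$. Take $\zeta_1$ in Lemma \ref{l:fourier} with support in $\mathcal S$, and a radial $\zeta_2\in C_c^\infty(\mathcal S)$ equal to one near $\supp\zeta_1$.

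\step{Step 2.} A spherical wave. Let $\varphi\in C_c^\infty(B(0,1))$ be radial with $\varphi(0)=1$, and put
\[
W_\delta=\Phi_1*|D|^{2\sigma}[\varphi(\cdot/\delta)],\qquad\text{so that}\qquad\wh W_\delta(\xi)=\wh\Phi_1(\xi)|\xi|^{2\sigma}\delta^d\,\wh\varphi(\delta\xi).
\]
Since $\theta<d/2$, Lemma \ref{l:fourier} and (S4) give, for fixed $t\ge0$ and small $\delta$,
\begin{equation}\label{e:Wnorm}
\|W_\delta\|_t\asymp\delta^{d/2+\theta-t},\qquad\|(1-\zeta_2)W_\delta\|_t\ls\delta^d.
\end{equation}
We also need the pointwise estimate
\begin{equation}\label{e:Wpoint}
|W_\delta(y)|\ls\delta^{(d-1)/2+\theta}\min\big\{1,\delta/||y|-1|\big\}^{3/4},\qquad|y|\le\Delta.
\end{equation}
To see this, write $W_\delta(y)=\delta^{-2\nu}\int\Phi_1(y-\delta z)\,(|D|^{2\sigma}\varphi)(z)\,dz$, and let $t=||y|-1|>0$. As $n\le2\sigma-1$, by (S4) we may subtract from $\Phi_1$ its Taylor polynomial of degree $n$ at $y$. The remainder is always $O(|\delta z|^n)$, and it is $O(|\delta z|^{n+1})$ for $|\delta z|<t$. Hence it is $\ls|\delta z|^n\min\{1,|\delta z|/t\}^{3/4}$. Integration in $z$ gives \eqref{e:Wpoint}, because $n-2\nu=(d-1)/2+\theta$.

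\step{Step 3.} The data and their interpolant. Let $\delta=Nh$, $g=\zeta_2W_\delta$, $s=S_\calX g$, and $\Lambda=\delta^{d/2+\theta}$. Since $g$ is radial and supported in $\mathcal S$, \eqref{e:Wnorm} gives $\|g\|_{H^j(\Omega)}\asymp\Lambda\delta^{-j}$ for $j=0,1$. By (S2),
\[
\|g-s\|_{H^j(\Omega)}\ls h^{\sigma-j}\|g\|_\sigma\ls N^{j-\sigma}\Lambda\delta^{-j},
\]
with constants independent of $N$. Fix $N$ so large that $\|s\|_{H^j(\Omega)}\asymp\Lambda\delta^{-j}$ for $j=0,1$. The inequality $\|s\|_{H^1(\Omega)}\ls\|s\|_{L^2(\Omega)}^{1-1/\sigma}\|s\|_\sigma^{1/\sigma}$ then gives $\|s\|_\sigma\gs\Lambda\delta^{-\sigma}$. Since also $\|s\|_\sigma\ls\|g\|_\sigma$,
\begin{equation}\label{e:snorm}
\|s\|_\sigma\asymp h^{\theta-\nu}.
\end{equation}

\step{Step 4.} The observable. Write $g(y)=\gamma(|y|^2)$, where $\gamma$ is supported in $(\frac12,2)$. By Step 1, $g=\gamma\circ A_1$ on $\Omega$. With $\psi\in C_c^\infty(\R)$ equal to one on $[-\Delta,\Delta]$, set
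\[
f(z)=\gamma(z_1)\prod_{j=2}^r\psi(z_j)\prod_{j=r+1}^d\psi(z_j/h).
\]
Then $f\circ A=g$ on $\Omega$. For integers $j\ge0$ we have $\|\gamma\|_{H^j(\R)}\ls\|g\|_j\ls h^{d/2+\theta-j}$, and so $\|f\|_j\ls h^{c/2+d/2+\theta-j}$. By interpolation,
\begin{equation}\label{e:fnorm}
\|f\|_\sigma\ls h^{c/2+\theta-\nu}.
\end{equation}

\step{Step 5.} Focusing. Let $\delta'=\kappa q$, with $\kappa\in(0,1)$ to be chosen, and put
\[
\phi=\varphi(\cdot/\delta)-\sum_i\varphi(x_i/\delta)\,\varphi\big((\cdot-x_i)/\delta'\big),\qquad\beta=|D|^{2\sigma}\phi.
\]
The function $\phi$ vanishes on $\calX$ and is supported in $B(0,2\delta)$. The number of nonzero summands is bounded in terms of $N$ and $\rho$. By Lemma \ref{l:fourier},
\[
\Phi*\beta=\phi+g+e-\sum_i\varphi(x_i/\delta)v_i,\qquad v_i=W_{\delta'}(\cdot-x_i),
\]
where $e=(\Phi_0*\beta-\phi)+(1-\zeta_2)W_\delta$ satisfies $\|e\|_\sigma\ls\|\phi\|_{\sigma-2}+h^d\le C_\kappa h^{2-\nu}+Ch^d$. Since $s\in V_\calX$, we have $a(\phi,s)=0$, $a(g,s)=a(s,s)$ and $a(v_i,s)=a(S_\calX v_i,s)$. Thus
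\begin{equation}\label{e:focus}
\int\beta s=a(\Phi*\beta,s)=a(s,s)+a(e,s)-\sum_i\varphi(x_i/\delta)\,a(S_\calX v_i,s).
\end{equation}
For each $j\in\N_0$, at most $Cq^{1-d}$ nodes $x_l$ satisfy $jq\le||x_l-x_i|-1|<(j+1)q$. So \eqref{e:Wpoint} gives
\[
\sum_lv_i(x_l)^2\ls(\kappa q)^{d-1+2\theta}q^{1-d}\sum_{j\ge0}(1+j)^{-3/2}\ls\kappa q^{2\theta}.
\]
The function $S_\calX v_i$ has minimal native norm among all interpolants of $v_i$. Comparison with a sum of disjoint bumps of width $q$ shows $\|S_\calX v_i\|_\sigma\ls\kappa^{1/2}q^{\theta-\nu}$. By \eqref{e:snorm}, we can fix $\kappa$ so that the sum in \eqref{e:focus} is at most $\frac12a(s,s)$ in modulus. As $\|e\|_\sigma=o(h^{\theta-\nu})$, we obtain $\int\beta s\gs h^{2\theta-2\nu}$.

On the other hand, $\|\beta\|_{L^1}\ls h^{-2\nu}$. By (S4), the $L^1$-norm of $\beta$ outside $B(0,\eta_1)$ is $O(h^d)$, while $\|s\|_\infty\ls h^{\theta-\nu}$. Hence $\sup_{B(0,\eta_1)}|s|\gs h^{2\theta}$. Since $g=0$ on this ball, division by \eqref{e:fnorm} yields $\err(A,\calX)\gs h^{\nu+\theta-c/2}$.
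\end{proof}

\begin{corollary}
Let $\diam\Omega_X>1$, and consider any sequence of quasi-uniform node sets with $h\to0$. Then $\wh\calK_Af\to\calK_Af$ uniformly for all $A\in C_b^{k+2}$ and all $f\in\calN(\Omega_Y)$ if and only if $k\ge\lfloor(d-1)/2\rfloor$. Otherwise, there are a smooth map and an observable for which $\|\wh\calK_Af\|_{C_b(\Omega_X)}$ is unbounded.
\end{corollary}
\begin{proof}
Combine Corollary \ref{c:qu}, Theorem \ref{t:lower} with $c=d-1$, and the uniform boundedness principle.
\end{proof}

\subsection{Arbitrary nodes}
For $d=1$, Theorem \ref{t:main} gives \eqref{e:old} for all maps in $C_b^{k+1}$ and all node sets. In higher dimensions, the determinant condition is exactly what independence of $q$ requires, provided that $DA$ stays away from the zero matrix.

\begin{theorem}\label{t:converse}
Let $d\ge2$, and let $A:\Omega_X\to\Omega_Y$ be in $C_b^{\lceil\sigma\rceil}$ with $\inf_{\Omega_X}|DA|>0$. Then \eqref{e:old} holds with one constant for all finite $\calX\subset\Omega_X$ if and only if $\inf_{\Omega_X}|\det DA|>0$.
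\end{theorem}
\begin{proof}
Sufficiency is the case $c=0$ of Theorem \ref{t:main}. Suppose that \eqref{e:old} holds for all $\calX$ although $\inf|\det DA|=0$. Given a small $\tau>0$, choose a point of $\Omega$ at which $\lambda_d(DA)\le\tau$. After isometries of the source and the target, this point is $0$, $A(0)=0$, and $M=DA(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\asymp1$ and $\lambda_d\le\tau$. We rescale by a factor $\ell\to0$, keeping $\tau$ fixed. All constants are independent of $\tau$ and $\ell$.

\step{Step 1.} The observable. Let $T=\{0\}$ if $d=2$, and $T=\{j\tau^{1/2}e_2:j\in\N_0,\ j\le\tau^{-1/2}\}$ if $d\ge3$. Put
\[
\Sigma=T+[-\tau,\tau]^{d-1}\times[0,1],\qquad\eta=(\tau\,\#T)^{1/2}.
\]
Thus $\eta=\tau^{1/2}$ for $d=2$, and $\eta\asymp\tau^{1/4}$ for $d\ge3$. The set $M\Sigma$ lies within $C\tau$ of $MT\subset\{z_1=0\}$. Let $\psi$ be a cutoff at scale $\tau$ which equals one within $2C\tau$ of $MT$ and vanishes beyond distance $3C\tau$. Then $F(z)=z_1^{k+1}\psi(z)$ satisfies $\|F\|_j\ls(\#T)^{1/2}\tau^{k+1+d/2-j}$ for integers $j$, whence $\|F\|_\sigma\ls\eta$. Put $f=\ell^\nu F(\cdot/\ell)$ and $g=f\circ A$. Then $\|f\|_\sigma\ls\eta$ and $\|g\|_\infty\ls\ell^\nu\eta$.

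Fix $\chi\in C_c^\infty$ equal to one on $[-2,2]^d$, and define
\[
u_\ell(y)=\chi(y)\big(A_1(\ell y)/\ell\big)^{k+1},\qquad u(y)=\chi(y)(\lambda_1y_1)^{k+1},\qquad w=\ell^\nu u_\ell(\cdot/\ell).
\]
Then $u_\ell\to u$ in $H^\sigma$ as $\ell\to0$. For small $\ell$, we have $\|w\|_t\ls\ell^{\sigma-t}$ for $0\le t\le\sigma$, and $g=w$ on $\ell\Sigma$.

\step{Step 2.} The nodes. Both $f$ and $w$ are supported in a ball $B(0,C_1\ell)$. By the cone condition, for every $y\in\Omega$ and a large constant $C_2$, the set $\Omega\cap B(y,C_2\ell)$ contains a ball of radius $\gs C_2\ell$ that is disjoint from $B(0,C_1\ell)$. Since $\inf|DA|>0$, for small $\ell$ the image of this ball has diameter $\gs C_2\ell$. If $C_2$ is large enough, the ball therefore contains a point at which $g=w=0$. Hence there is a finite set of such points with fill distance $\ls\ell$. We obtain $\calX$ by adding $\ell\,\Xi_\ell$, where $\Xi_\ell\subset\Sigma$ is finite and $\ell$-dense in $\Sigma$.

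Then $s:=S_\calX g=S_\calX w$ satisfies $\|s\|_\sigma\ls1$, and \eqref{e:old} gives $\|s\|_{L^\infty(\Omega)}\ls\ell^\nu\eta$. So $s_\ell=\ell^{-\nu}s(\ell\,\cdot)$ obeys $|s_\ell|_\sigma=|s|_\sigma$, and $|s_\ell|\ls\eta$ on $\ell^{-1}\Omega$. By (S3), a subsequence of $\chi s_\ell$ converges weakly in $H^\sigma$ and uniformly to a function $v$ with
\begin{equation}\label{e:limit}
v=u\ \text{ on }\Sigma,\qquad\|v\|_0\ls\eta,\qquad\|v\|_\sigma\ls\eta+\limsup_{\ell\to0}\|s\|_\sigma\ls1.
\end{equation}
Let $\pi$ be normalized Lebesgue measure on $\Sigma$. Since $\partial_1^{k+1}v=(k+1)!\,\lambda_1^{k+1}$ a.e.\ on $\Sigma$, for $0<t\le(d-1)/2$ we have
\begin{equation}\label{e:cap}
1\ls\|v\|_{k+1+t}^2\|\pi\|_{-t}^2\ls\|v\|_{k+1+t}^2\iint|y-y'|^{2t-d}\,d\pi(y)\,d\pi(y').
\end{equation}

\step{Step 3.} The case $d\ge3$. The measure $\pi(B(y,r))$ is $\ls r^2$ for $r\ge\tau^{1/2}$, it is $\ls\tau^{1/2}r$ for $\tau\le r\le\tau^{1/2}$, and it is $\ls\tau^{3/2}(r/\tau)^d$ for $r\le\tau$. In all cases it is $\ls r^{3/2}$. For $t=(d-1)/2-\frac18$ we have $d-2t=\frac54$, so the double integral in \eqref{e:cap} is bounded. Thus $1\ls\|v\|_{\sigma-1/8}\ls\eta^{1/(8\sigma)}$ by \eqref{e:limit} and interpolation. This is false for small $\tau$.

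\step{Step 4.} The case $d=2$. With $t=\frac12$, \eqref{e:cap} gives $1\ls\|v\|_\sigma^2\log(1/\tau)$. We improve the last bound in \eqref{e:limit} by the argument behind Schaback's doubling of the convergence order \cite{Sch99}. By \eqref{e:a1}, $|a_1(s,w)|\ls\|w\|_{\sigma-1/2}\ls\ell^{1/2}$. Hence
\[
a(s,s)=a(s,w)=a_0(s_\ell,u_\ell)+o(1)=\int s_\ell\,|D|^{2\sigma}u+o(1).
\]
By (S4), the integral over $\ell^{-1}\Omega$ is $O(\eta)$. On the complement, $|s_\ell|\ls\ell^{-\nu}$, and the integral is $O(\ell^{2\sigma-\nu})$ for fixed $\tau$, so it tends to zero. Therefore $\|v\|_\sigma^2\ls\eta$, and $1\ls\tau^{1/2}\log(1/\tau)$. This is again false for small $\tau$.
\end{proof}

\begin{remark}
Consider the fold $A(y)=(y_1^2,y_2)$ on a planar domain that meets the axis $y_1=0$. The inclusion $\calK_A\calN(\Omega_Y)\subset\calN(\Omega_X)$ would imply \eqref{e:old} for all node sets by \cite[Theorem 3.4]{KPSSW}, so it fails by Theorem \ref{t:converse}. Nevertheless, \eqref{e:old} holds for quasi-uniform nodes by Corollary \ref{c:qu}.
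\end{remark}

\section{Conclusions}\label{s:concl}

We have extended the uniform error bound of \cite{KPSSW} from diffeomorphisms to all sufficiently smooth maps. For quasi-uniform nodes and domains of diameter greater than one, Theorems \ref{t:main} and \ref{t:lower} determine the worst-case rate exactly, in every dimension and for every corank. In even dimensions, the first drop in rank costs nothing, although it can destroy Koopman invariance of the native space. In odd dimensions, the same is achieved by the Wendland function designed for the next higher dimension.

Two finer questions are not settled here. For nodes that are not quasi-uniform, Theorem \ref{t:converse} shows that the bound must depend on more than the fill distance, but we have not identified the best power of $h/q$. Moreover, the lower bound is attained by a particular map of each type, and individual maps may allow a faster rate.

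\appendix
\section{Regularity of the minimal-norm extension}\label{s:app}

The proof below adapts the localized translations of Savar\'e \cite{Sav98}. For the fractional Laplacian of order less than two, this method was developed by Borthagaray and Nochetto \cite{BN23}.

\begin{proposition}\label{p:reg}
If \eqref{e:even} holds, then $\|Pu\|_{\sigma+1/3}\ls\|u\|_{\sigma+1/3}$ for all $u\in H^{\sigma+1/3}$.
\end{proposition}
\begin{proof}
Let $Z=\{\phi\in H^\sigma:\phi|_\Omega=0\}$. The function $w=u-Pu\in Z$ satisfies $\|w\|_\sigma\ls\|u\|_\sigma$ and $a(w,\phi)=a(u,\phi)$ for $\phi\in Z$. As $\Omega$ is Lipschitz, there is a finite smooth partition of unity on $\R^d$ whose members $\zeta$ have the following properties. Either $\zeta$ or $1-\zeta$ has compact support. Moreover, there are an open cone $\Gamma$ and $t_1>0$ such that $(\supp\zeta\setminus\Omega)+z$ is disjoint from $\Omega$ for $z\in\Gamma$, $|z|<t_1$. It suffices to estimate $v=\zeta w$.

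For $\phi\in Z$ we have $\zeta\phi\in Z$, and so
\[
a(v,\phi)=a(u,\zeta\phi)+\big[a(\zeta w,\phi)-a(w,\zeta\phi)\big].
\]
By \eqref{e:a1} and \eqref{e:comm}, for every $\phi\in H^\sigma$ the right-hand side is $\ls\|u\|_{\sigma+1/3}\|\phi\|_{\sigma-1/3}$ in modulus. Hence there is $u'$ with $\|u'\|_{\sigma+1/3}\ls\|u\|_{\sigma+1/3}$ and $a(v,\phi)=a(u',\phi)$ for all $\phi\in Z$.

For $z\in\Gamma$ with $|z|<t_1$, the function $\phi=v-v(\cdot-z)$ belongs to $Z$. Translation invariance gives $a(\phi,\phi)=2a(v,\phi)=2a(u',\phi)$. Consequently,
\begin{equation}\label{e:shift}
\int|1-e^{iz\cdot\xi}|^2\,\frac{|\wh v|^2}{\wh\Phi}\,d\xi\le2\int|1-e^{iz\cdot\xi}|\,\frac{|\wh{u'}|\,|\wh v|}{\wh\Phi}\,d\xi.
\end{equation}
Let $0<t_0\le t_1/2$ and $M(\xi)=\min\{|\xi|,1/t_0\}^{2/3}$, and put
\[
I_j(\xi)=\int_{\Gamma\cap\{t_0<|z|<t_1\}}|1-e^{iz\cdot\xi}|^j\,|z|^{-d-2/3}\,dz,\qquad j=1,2.
\]
Uniformly in $t_0$, we have $I_1\ls M$, because $|1-e^{iz\cdot\xi}|\le\min\{2,|z||\xi|\}$ and $\frac23<1$. We also have $I_2(\xi)\gs M(\xi)$ for $|\xi|\ge2/t_1$. Indeed, restrict the integral to $t<|z|<2t$ with $t=\max\{t_0,1/|\xi|\}$, and note that $\int_{\Gamma\cap\{1<|z|<2\}}|1-e^{iz\cdot\eta}|^2dz$ is bounded below for $|\eta|\ge1$, by continuity and the Riemann--Lebesgue lemma.

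Integrate \eqref{e:shift} accordingly. By the Cauchy--Schwarz inequality, the finite number $Q^2=\int M|\wh v|^2/\wh\Phi$ satisfies $Q^2\ls\|v\|_\sigma^2+\|u'\|_{\sigma+1/3}\,Q$. Thus $Q\ls\|u\|_{\sigma+1/3}$, and the claim follows as $t_0\to0$.
\end{proof}

\end{document}
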